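\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\esup}{esup}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\mathcal F'_b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\VD}{(\mathrm{VD})}
\newcommand{\PI}{(\mathrm{PI})}
\newcommand{\TJ}{(\mathrm{TJ})}
\newcommand{\CAP}{(\mathrm{Cap}_{\le})}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp weak Harnack inequality]{The sharp form of the weak elliptic
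Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a regular Dirichlet form without killing part on a doubling space,
and assume the Poincar\'e inequality, a capacity upper bound and the tail
estimate of the jump measure, which may be singular. We first prove the weak
elliptic Harnack inequality in an endpoint form, as a bound for the decreasing
rearrangement of a superharmonic function. We then find, for every such form,
the exact set of pairs $(p,q)$ for which the inequality holds with the $L^p$
mean of the function and the $L^q$ mean of the data. This set depends only on
the volume and the scaling function. Finally, we find the optimal growth of the
Harnack constant: if the Poincar\'e, capacity and tail constants are $1$,
$\Lambda$ and $Q\Lambda$, it is $(2Q)^{C\sqrt\Lambda}$. Reverse volume doubling
and the generalized capacity condition are not assumed.
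\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The method of Moser \cite{Mo} shows that a non-negative supersolution $u$ of a
uniformly elliptic equation in divergence form in a ball $B\subset\R^n$,
$n\ge3$, satisfies
\begin{equation}\label{classical}
\Big(\fint_{\frac12B}u^p\Big)^{1/p}\le C_H\einf_{\frac12B}u .
\end{equation}
In this classical case both parameters are understood. By Trudinger \cite{Tr},
one may take any $p<n/(n-2)$, and the fundamental solution shows that no other
exponent is possible. By Bombieri and Giusti \cite{BG}, the Harnack constant
grows like $\exp(C\sqrt\Lambda)$ in the ellipticity ratio $\Lambda$. Results of
both kinds have recently been obtained for coarsely elliptic coefficients
\cite{AADKM,AAKT}. For upper gradient energies on metric spaces, the sharp
integrability of Green functions was studied by Bj\"orn, Bj\"orn and Lehrb\"ack
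\cite{BBL}.

For non-local operators, \eqref{classical} acquires a tail term. When the kernel
is pointwise comparable to a radial one on $\R^n$, large exponents are
available: see Di Castro, Kuusi and Palatucci \cite{DKP}, and Liu and Tian
\cite{LT}, who reached the endpoint for kernels of nearly critical order. When
the jump measure is singular, the strong Harnack inequality can fail \cite{BC},
and the weak one has to replace it. In that case it was proved on $\R^n$, with
some small exponent, by Dyda and Kassmann \cite{DK}. On metric measure spaces,
following \cite{GHL,GHH,CKW}, Hu and Yu \cite[Theorem 1.8]{HY} proved for any
regular Dirichlet form without killing part that
\begin{equation}\label{HY}
\VD+(\mathrm{RVD})+(\mathrm{Gcap})+\TJ+\PI\ \Rightarrow\ (\mathrm{wEH}).
\end{equation}
Here $(\mathrm{RVD})$ is reverse volume doubling, $(\mathrm{Gcap})$ is the
generalized capacity condition, and $(\mathrm{wEH})$ is the weak Harnack
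inequality with an unspecified $p\in(0,1)$, an unspecified constant and bounded
data. A parabolic counterpart is due to G.~Liu \cite{Liu}. In another
direction, Eriksson-Bique \cite{EB} showed that conditions of the type
$(\mathrm{Gcap})$ follow from doubling, the Poincar\'e inequality and a plain
capacity bound for strongly local forms. Murugan \cite{Mu} did so for pure jump
forms with two-sided pointwise kernel bounds.

The purpose of this paper is to find the sharp form of \eqref{HY}. Under
weaker hypotheses, we obtain
\begin{itemize}
\item an endpoint inequality with an explicit constant (Theorem \ref{T1});
\item the exact range of exponents, for each individual form
(Theorem \ref{T2});
\item the optimality of the endpoint profile, of the constant and of the ratio
of the radii (Theorem \ref{T3}).
\end{itemize}

We work in the setting of \cite{HY}. Thus $(M,d)$ is a locally compact
separable metric space whose balls are precompact, $\mu$ is a Radon measure of
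full support, and $\overline R\in(0,\operatorname{diam}M]$ is fixed. A ball
$B=B(x,r)$ is open and has a specified centre and radius. We write
$\lambda B=B(x,\lambda r)$, $V(x,r)=\mu(B)$, $g_B=\fint_Bg\,d\mu$ and
\[
\|g\|_{p,B}=\Big(\fint_B|g|^pd\mu\Big)^{1/p},\qquad
\|g\|_{\infty,B}=\esup_B|g| .
\]
\emph{Condition} $\VD$ means that $V(x,2r)\le C_\mu V(x,r)$ for all $x$ and
$r>0$. It gives $d_2>0$ with
\begin{equation}\label{vd}
\frac{V(x,R)}{V(y,r)}\le C_\mu\Big(\frac{d(x,y)+R}{r}\Big)^{d_2},
\qquad 0<r\le R.
\end{equation}
The \emph{scaling function} $w(x,r)$ is continuous and strictly increasing in
$r$, and for some positive constants $C_1,C_2,\beta_1,\beta_2$,
\begin{equation}\label{w}
C_1\Big(\frac Rr\Big)^{\beta_1}\le\frac{w(x,R)}{w(y,r)}\le
C_2\Big(\frac Rr\Big)^{\beta_2},\qquad 0<r\le R,\ d(x,y)\le R .
\end{equation}
We put $w(B)=w(x,r)$ for $B=B(x,r)$.

Throughout, $(\E,\F)$ is a regular Dirichlet form in $L^2(M,\mu)$ without
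killing part. Let $\Gamma$ be the energy measure of its local part and $J$ its
symmetric jump measure. For an open set $U$ let
\[
\E_U(u)=\int_Ud\Gamma(u)+\iint_{U\times U}(u(x)-u(y))^2J(dx,dy),
\]
so that $\E(u):=\E(u,u)=\E_M(u)$, and let $\F(U)$ be the closure in $\F$ of
the continuous elements of $\F$ with compact support in $U$. The form extends to
$\F'=\F+\R$, and we set $\Fb=\F'\cap L^\infty$.

Multiplying $w$ by a constant does not affect \eqref{w}. We use this freedom
to make the constant in the Poincar\'e inequality equal to one.

\begin{definition}[condition $\PI$]
There is $\kappa\ge1$ such that, for all balls $B$ of radius less than
$\overline R/\kappa$ and all $g\in\Fb$,
\[
\int_B(g-g_B)^2d\mu\le w(B)\,\E_{\kappa B}(g).
\]
\end{definition}

\begin{definition}[condition $\CAP$]
There is $\Lambda\ge1$ such that, for all balls $B$ of radius less than
$\overline R$,
\[
\inf\big\{\E(\phi):\phi\in\F,\ 1_{\frac23B}\le\phi\le1_B\big\}
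\le\Lambda\,\frac{\mu(B)}{w(B)}.
\]
\end{definition}

\begin{definition}[condition $\TJ$]
We have $J(dx,dy)=J(x,dy)\mu(dx)$ for a transition kernel $J(x,dy)$, and there
is $Q\ge1$ such that
\[
J(x,B(x,r)^c)\le\frac{Q\Lambda}{w(x,r)},\qquad x\in M,\ 0<r<\overline R .
\]
\end{definition}

If, before the normalization, these conditions hold with constants $C_P$,
$C_{\rm cap}$ and $C_J$, then one replaces $w$ by $C_Pw$ and takes
$\Lambda=1\vee C_PC_{\rm cap}$ and $Q=1\vee(C_PC_J/\Lambda)$. Condition $\CAP$
follows from $(\mathrm{Gcap})$ applied to a constant function. We call
$C_\mu,d_2,C_1,C_2,\beta_1,\beta_2,\kappa$ the \emph{structural constants};
$\Lambda$ and $Q$ are not among them.

Let $f\in L^2(B)$. A function $u\in\Fb$ is \emph{$f$-superharmonic} in $B$ if
$\E(u,\psi)\ge(f,\psi)$ for all $0\le\psi\in\F(B)$, and \emph{superharmonic}
if this holds with $f=0$. When $u\ge0$ in $B$, we combine the source and the
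tail into one function on $B$:
\begin{equation}\label{F}
F(x)=f_-(x)+\int_{M\setminus B}u_-(y)\,J(x,dy).
\end{equation}

\begin{definition}[condition $(\mathrm{wEH}_{p,q})$]
Let $p\in(0,\infty]$ and $q\in[1,\infty]$. Condition $(\mathrm{wEH}_{p,q})$
holds if there are $\delta,\sigma\in(0,1]$ and $C_H$ such that
\begin{equation}\label{wEH}
\|u\|_{p,\delta B}\le C_H\Big(\einf_{\delta B}u+w(B)\|F\|_{q,B}\Big)
\end{equation}
whenever $B$ has radius less than $\sigma\overline R$, $f\in L^\infty(B)$, and
$u\in\Fb$ is non-negative and $f$-superharmonic in $B$.
\end{definition}

\begin{remark}
Condition $(\mathrm{wEH})$ of \cite{HY} is equivalent to
$(\mathrm{wEH}_{p,\infty})$ for some $p\in(0,1)$. It is stated there for
concentric balls $B_r\subset B_R$ with $r/R$ small, with the factor $w(B_r)$
and with the supremum of the tail over $\frac34B_R$. That formulation follows
for $r\le\frac34\delta R$ by applying \eqref{wEH} to $B_{r/\delta}$. For the
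converse, one fixes the ratio $r/R$.
\end{remark}

For a ball $B$ of radius $R$ and $0<t<1$, let
\[
g^*(t)=\inf\{a\ge0:\mu(B\cap\{|g|>a\})\le t\mu(B)\}
\]
be the decreasing rearrangement of $g$ on $B$. We define the \emph{profile} of
$B$ by
\begin{equation}\label{Phi}
\Phi_B(x,t)=1+\frac{\mu(B)}{w(B)}
\sum_{\substack{k\ge0\\ V(x,2^{-k}R)>t\mu(B)}}
\frac{w(x,2^{-k}R)}{V(x,2^{-k}R)},\qquad
\Phi_B(t)=\sup_{x\in B}\Phi_B(x,t).
\end{equation}

\begin{theorem}\label{T1}
Assume $\VD$, $\PI$, $\CAP$ and $\TJ$, and let $0<\delta<1/\kappa$. Let $B$ be
a ball of radius less than $\overline R$, let $f\in L^2(B)$, and let $u\in\Fb$
be non-negative and $f$-superharmonic in $B$. Then, for all $0<t<1$,
\begin{equation}\label{main}
(u1_{\delta B})^*(t)\le(2Q)^{C\sqrt\Lambda}\,\Phi_B(t)
\Big(\einf_{\delta B}u+w(B)\int_0^1\Phi_B(s)F^*(s)\,ds\Big),
\end{equation}
where $C$ depends only on $\delta$ and the structural constants.
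\end{theorem}

To read off exponents, consider for $\nu>0$ the condition
\[
(\mathrm S_\nu):\qquad
\frac{w(x,r)}{w(x,R)}\le C_S\Big(\frac{V(x,r)}{V(x,R)}\Big)^{\nu}
\quad\text{for all }x\in M,\ 0<r\le R<\overline R .
\]
By \eqref{vd} and \eqref{w} it holds for $\nu_0:=\beta_1/d_2$, with a
structural constant. Let $\nu_*\in[\nu_0,\infty]$ be the supremum of all $\nu$
for which it holds with some $C_S$.

\begin{theorem}\label{T2}
Assume $\VD$, $\PI$, $\CAP$ and $\TJ$. For $p\in(0,\infty]$ and
$q\in[1,\infty]$,
\begin{equation}\label{range}
(\mathrm{wEH}_{p,q})\quad\Leftrightarrow\quad
\max\Big\{1-\frac1p,\ \frac1q\Big\}<\nu_* .
\end{equation}
If $(\mathrm S_\nu)$ holds for some $\nu$ larger than this maximum, then
\eqref{wEH} holds with $\sigma=1$, any $\delta<1/\kappa$ and
$C_H=(2Q)^{C\sqrt\Lambda}$, where $C$ depends only on $p,q,\nu,C_S,\delta$ and
the structural constants.
\end{theorem}

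In particular, \eqref{HY} holds without $(\mathrm{RVD})$, with $\CAP$ in place
of $(\mathrm{Gcap})$, and always with some $p>1$ and $q<\infty$. If
$V(x,r)\asymp r^\alpha$ and $w(x,r)\asymp r^\beta$, as in the ultra-metric
example of \cite{HY}, then $\nu_*=\beta/\alpha$. For $\alpha>\beta$ the exact
range is
\[
p<\frac{\alpha}{\alpha-\beta},\qquad q>\frac\alpha\beta ,
\]
and \eqref{main} bounds $u$ in weak $L^{\alpha/(\alpha-\beta)}$ for data in the
Lorentz space $L^{\alpha/\beta,1}$. For $\alpha=\beta$ the two spaces are
$\exp L$ and $L\log L$. For $\alpha<\beta$ they are $L^\infty$ and $L^1$.

\begin{theorem}\label{T3}
Theorems \ref{T1} and \ref{T2} are optimal in the following sense.
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem \ref{T1}, suppose that $B$ satisfies
\begin{equation}\label{gap}
\|\psi\|_2^2\le C_0\,w(B)\,\E(\psi)\quad\text{for all }\psi\in\F(B).
\end{equation}
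For any $x\in\frac\delta2B$ and $0<t<\mu(\delta B)/\mu(B)$ there is
$0\le u\in\Fb$, superharmonic in $B$, with $\einf_{\delta B}u\le1$ and
$(u1_{\delta B})^*(t)\ge c\,\Phi_B(x,t)$. Here $c>0$ depends only on
$\delta,C_0,\Lambda,Q$ and the structural constants.
\item[(ii)] There is an absolute constant $\Lambda_0$ such that, for all
$\Lambda\ge\Lambda_0$ and $Q\ge1$, some form on $\R^3$ satisfies the hypotheses
with these $\Lambda,Q$, with $w=r^2$ and $\kappa=1$, and \eqref{wEH} forces
\[
C_H\ge 2^{-1/p}(2Q)^{c\sqrt\Lambda},\qquad c=c(\delta)>0.
\]
\item[(iii)] For every $\kappa\ge1$, some form satisfies the hypotheses with
this $\kappa$, while \eqref{wEH} fails for all $\delta\ge1/\kappa$ and all
$p,q,\sigma,C_H$.
\end{enumerate}
\end{theorem}

Under $(\mathrm{RVD})$, inequality \eqref{gap} holds uniformly for balls of
radius less than a fixed fraction of $\overline R$; see \eqref{gap2}. Part (i)
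concerns every form, but only poles $x\in\frac\delta2B$, whereas $\Phi_B(t)$ is
a supremum over $B$. Parts (ii) and (iii) concern the class of all forms. We do
not track the dependence on $\delta$ or on the structural constants.

The proof of Theorem \ref{T1} has three steps.
\begin{enumerate}
\item From $\CAP$ we construct a cutoff function adapted to a given weight,
with explicit constants (Section \ref{S3}). This rests on the Whitney blending
of Eriksson-Bique \cite{EB}, first used for jump forms by Murugan \cite{Mu}. We
treat the long jumps by $\TJ$ and $\PI$, without a kernel.
\item We run one De Giorgi iteration on the energy and the measure of the level
sets of $\pm\ln u$ (Section \ref{S4}). It replaces the lemma of growth and the
crossover lemma of \cite{HY}. It gives the constant $(2Q)^{C\sqrt\Lambda}$ for
a small exponent that does not depend on $\Lambda$ or $Q$.
\item An obstacle problem turns this into an energy bound for truncations
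(Section \ref{S5}). An isocapacitary inequality, which needs only $\VD$ and
$\PI$, then produces $\Phi_B$ (Section \ref{S2}). No pointwise upper bound for
a Green function is used.
\end{enumerate}
Theorem \ref{T2} is completed in Section \ref{S6}, and Theorem \ref{T3} is
proved in Sections \ref{S6} and \ref{S7}. The standard facts (A1)--(A4) that we
use are listed in the Appendix.

\medskip\noindent\emph{Notation.} In Sections \ref{S2}--\ref{S6} we assume
$\VD$, $\PI$, $\CAP$ and $\TJ$. Unless stated otherwise, $C$ and $c$ depend only
on $\delta$ and the structural constants. The letter $H$ denotes a constant of
the form $(2Q)^{C\sqrt\Lambda}$ and may change from line to line; note that
$C\Lambda^C\le H$. For a ball $B$ we put
\[
\cH_B(u,v)=\E(u,v)+w(B)^{-1}(u,v),\qquad \cH_B(u)=\cH_B(u,u).
\]

\section{Poincar\'e inequality and rearrangements}\label{S2}

In this section we estimate the rearrangement of a function by the energies of
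its truncations, and deduce a bound for potentials. We begin with a form of the
usual telescoping argument; compare \cite{HK}.

\begin{lemma}\label{weak}
Let $g\in\Fb$, let $U$ be open and $A$ measurable, and let $a,W>0$ and
$R<\overline R$. Suppose that for almost every $x\in A$ there is
$0<s_x\le R/\kappa$ with
\[
B(x,\kappa s_x)\subset U,\qquad w(x,s_x)\le W,\qquad
|g(x)-g_{B(x,s_x)}|\ge a .
\]
Then $\mu(A)\le CWa^{-2}\E_U(g)$.
\end{lemma}

\begin{proof}
Let $x$ be such a point and a Lebesgue point of $g$, and let
$D_k=B(x,2^{-k}s_x)$. By $\VD$, $\PI$ and \eqref{w},
\[
a\le\sum_{k\ge0}|g_{D_{k+1}}-g_{D_k}|\le
C\sum_{k\ge0}\Big(2^{-k\beta_1}W\,
\frac{\E_{\kappa D_k}(g)}{\mu(\kappa D_k)}\Big)^{1/2}.
\]
Hence one of the balls $D^x=\kappa D_k\subset U$ satisfies
$\mu(D^x)\le CWa^{-2}\E_{D^x}(g)$. Choose disjoint balls $D^{x_i}$ such that
the balls $5D^{x_i}$ cover almost all of $A$, and use
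$\sum_i\E_{D^{x_i}}(g)\le\E_U(g)$.
\end{proof}

\begin{lemma}\label{size}
If $(\mathrm S_\nu)$ holds, then for all balls $B$ of radius $R<\overline R$,
\[
\Phi_B(t)\le C\begin{cases}t^{\nu-1},&\nu<1,\\ \ln(e/t),&\nu=1,\\
1,&\nu>1,\end{cases}
\]
where $C$ depends also on $\nu$ and $C_S$. In particular, $\Phi_B$ is bounded
in $L^p(0,1)$, uniformly in $B$, whenever $1-1/p<\nu$.
\end{lemma}

\begin{proof}
Fix $x\in B$ and write $V_k=V(x,2^{-k}R)$ and $w_k=w(x,2^{-k}R)$. Then
$V_0\asymp\mu(B)$ and $w_0\asymp w(B)$. For $i\ge0$, the indices $k$ with
$2^{-i-1}<V_k/V_0\le2^{-i}$ form an interval. By \eqref{w}, the sum of $w_k$
over this interval is at most $C$ times its first term, hence at most
$C2^{-i\nu}w_0$. So these indices contribute at most $C2^{i(1-\nu)}$ to
$\Phi_B(x,t)$. Only those $i$ with $2^i\le C/t$ contribute at all.
\end{proof}

The next lemma is an isocapacitary inequality. Its proof uses the truncation
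method of Maz'ya \cite{Ma}.

\begin{lemma}\label{iso}
Let $B$ have radius $R<\overline R$, and let $0\le z\in\F$ satisfy
$\cH_B(z\wedge a)\le aN$ for all $a>0$. Then
\[
z^*(t)\le C\,\Phi_B(t)\,\frac{w(B)}{\mu(B)}\,N,\qquad 0<t<1 .
\]
\end{lemma}

\begin{proof}
We may assume that $a:=z^*(t)>0$. Let $\psi=(z\wedge a)/a$ and
$A=B\cap\{\psi=1\}$. Then $\mu(A)\ge t\mu(B)$ and $\cH_B(\psi)\le N/a$, so it
suffices to prove
\begin{equation}\label{iso1}
\mu(B)\le C\,\Phi_B(t)\big(w(B)\E(\psi)+\|\psi\|_2^2\big).
\end{equation}
For $x\in B$ write $D_k=B(x,2^{-k}R)$, $V_k=\mu(D_k)$ and $w_k=w(D_k)$. Let
$a_k$ be a median of $\psi$ on $D_k$. Let $k_0$ be the least integer with
$2^{k_0}\ge\kappa$. Then $V_{k_0}\ge c_1\mu(B)$ with a structural $c_1>0$.

If $\|\psi\|_2^2\ge c_1\mu(B)/32$, then \eqref{iso1} is clear. Otherwise, for
every $x\in B$, we have $V_{k_0}>t\mu(B)$, and $a_{k_0}\le1/4$ by Chebyshev's
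inequality. There are two cases.

\emph{Case 1: there are $x\in B$ and $n\ge k_0$ with $V_n>t\mu(B)$ and
$a_n\ge1/2$.} For $k\ge k_0$ put
\[
\bar a_k=\max_{k_0\le i\le k}a_i,\qquad \Delta_k=\bar a_{k+1}-\bar a_k,\qquad
\psi_k=(\psi-\bar a_k)_+\wedge\Delta_k .
\]
If $\Delta_k>0$, then $\psi_k=0$ on at least half of $D_k$, and
$\psi_k=\Delta_k$ on at least half of $D_{k+1}$. Thus $\PI$ gives
$\Delta_k^2V_k\le Cw_k\E(\psi_k)$. Also $\sum_k\E(\psi_k)\le\E(\psi)$ by (A3).
The Cauchy--Schwarz inequality now yields
\[
\frac1{16}\le\Big(\sum_{k=k_0}^{n-1}\Delta_k\Big)^2\le
C\E(\psi)\sum_{k=k_0}^{n-1}\frac{w_k}{V_k}\le
C\E(\psi)\,\Phi_B(t)\frac{w(B)}{\mu(B)} .
\]

\emph{Case 2: there are no such $x$ and $n$.} Then $\psi_{D_n}\le3/4$ whenever
$n\ge k_0$ and $V_n>t\mu(B)$. At almost every $x\in A$ we have
$\psi_{D_n}\to1$, so there is a last index $n=n(x)\ge k_0$ with
$V_n>t\mu(B)$. For this index $V_n\le C_\mu t\mu(B)$, and hence
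\[
w_n=V_n\,\frac{w_n}{V_n}\le C_\mu\,t\,\Phi_B(t)\,w(B).
\]
Lemma \ref{weak} with $s_x=2^{-n(x)}R$ gives
$t\mu(B)\le\mu(A)\le Ct\,\Phi_B(t)w(B)\E(\psi)$.

In both cases \eqref{iso1} follows.
\end{proof}

For $h\in L^2(B)$ define $G_Bh\in\F(B)$ by $\cH_B(G_Bh,\psi)=(h,\psi)$ for all
$\psi\in\F(B)$. This is a resolvent of the Dirichlet form $(\E,\F(B))$, so it is
symmetric, it preserves positivity, and $G_B1\le w(B)$. If \eqref{gap} holds,
the Green operator $G^0_B$ is defined in the same way with $\E$ in place of
$\cH_B$. It is also symmetric and preserves positivity.

\begin{lemma}\label{pot}
If $B$ has radius less than $\overline R$ and $0\le g\in L^2(B)$, then
\[
\|G_Bg\|_\infty\le Cw(B)\int_0^1\Phi_B(s)g^*(s)\,ds .
\]
Under \eqref{gap} the same holds for $G_B^0$, with $C$ depending also on $C_0$.
\end{lemma}

\begin{proof}
Let $0\le h\in L^\infty(B)$ with $\int h\,d\mu=1$, and let $z=G_Bh$. By (A3),
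$\cH_B(z\wedge a)\le\cH_B(z,z\wedge a)\le a$. The Hardy--Littlewood inequality
and Lemma \ref{iso} give
\[
(h,G_Bg)=(g,z)\le\mu(B)\int_0^1g^*z^*\,ds\le Cw(B)\int_0^1\Phi_B\,g^*\,ds .
\]
Now take the supremum over $h$. For $G^0_B$, use in addition that
$\cH_B\le(1+C_0)\E$ on $\F(B)$.
\end{proof}

\section{Cutoff functions adapted to a weight}\label{S3}

In this section we construct the cutoff functions that replace those provided by
$(\mathrm{Gcap})$. By $\CAP$, for any ball $D$ of radius less than
$\overline R/3$ there is $\phi\in\F$ with
\begin{equation}\label{cut0}
1_{2D}\le\phi\le1_{3D},\qquad \E(\phi)\le C\Lambda\,\mu(D)/w(D).
\end{equation}
Let $B$ have radius $R<\overline R$ and let $0<\lambda<1$. Cover $\lambda B$ by
a bounded number of balls of radius $(1-\lambda)R/4$ centred in it, add the
functions \eqref{cut0}, and truncate at height one. This gives
\begin{equation}\label{cut1}
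\phi\in\F(B),\qquad 1_{\lambda B}\le\phi\le1,\qquad
\cH_B(\phi)\le C_\lambda\Lambda\,\mu(B)/w(B).
\end{equation}

For $0\le g\in\Fb$ we introduce the weighted energy
\[
\E^g_U(\phi)=\int_Ug^2d\Gamma(\phi)+\iint_{U\times U}
(g(x)\wedge g(y))^2(\phi(x)-\phi(y))^2J(dx,dy),
\]
and write $\E^g=\E^g_M$.

\begin{lemma}\label{glue}
Let $D_1,\dots,D_n$ be balls, let $c_i\in\R$, and let $\phi_i\in\F$ satisfy
$1_{2D_i}\le\phi_i\le1_{4D_i}$. Write $i\sim k$ if $4D_i$ meets $2D_k$, and
suppose that for each $k$ there are at most $N$ such $i$. Put
\[
h=\sum_ic_i\chi_i,\qquad \chi_i=\phi_i\prod_{j<i}(1-\phi_j),\qquad
o_k=\max_{i\sim k}|c_i-c_k| .
\]
Then $\sum_i\chi_i\le1$, with equality on $\bigcup_k2D_k$. Moreover,
$|h-c_k|\le o_k$ on $2D_k$, and
\[
\E^g_{2D_k}(h)\le N^3o_k^2\sum_{i\sim k}\E^g(\phi_i).
\]
\end{lemma}

\begin{proof}
We have $\sum_i\chi_i=1-\prod_j(1-\phi_j)$. On $2D_k$ it follows that
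$h-c_k=\sum_{i\sim k}(c_i-c_k)\chi_i$. There the right side is a polynomial in
the functions $\phi_i$, $i\sim k$, whose partial derivatives on the unit cube
are bounded by $No_k$. Apply the mean value theorem to the jump part, and
locality and the chain rule to the local part.
\end{proof}

For a ball $D$ put
\[
N_D(g)=\E_{3D}(g)+\frac1{w(D)}\int_{3D}g^2d\mu .
\]
The following is a version of the Whitney blending lemma of \cite{EB,Mu}.

\begin{lemma}\label{ext}
Let $D=B(x_0,s)$ with $3s<\overline R$, and let $0\le g\in\Fb$. There is
$0\le h\in\F\cap L^\infty$ such that $h=g$ on $D$, $h=0$ outside $2D$, and
$\E(h)\le CQ\Lambda N_D(g)$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Let $\eta=1/(24\kappa)$ and
$0<\varepsilon<\eta s$. The function
\[
\rho(x)=\varepsilon\vee\eta\,(d(x,x_0)-s)
\]
is $\eta$-Lipschitz. By the covering lemma, $2D$ is covered by finitely many
balls $D_i=B(x_i,s_i)$, with $x_i\in2D$ and $s_i=\rho(x_i)\le\eta s$, such that
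the balls $\frac15D_i$ are disjoint. On $12\kappa D_i$ we have
$|\rho-s_i|\le s_i/2$. By $\VD$, the balls $12\kappa D_i\subset3D$ therefore
have bounded overlap. If $i\sim k$, then $s_k/2\le s_i\le2s_k$ and
$D_i\subset12D_k$, so the number of such $i$ is bounded.

Take $\phi_i$ from \eqref{cut0}. Let $c_i=g_{D_i}$ if $d(x_i,x_0)<3s/2$, and
$c_i=0$ otherwise. Let $h_\varepsilon\in\F$ be the function of
Lemma \ref{glue}. It takes values in $[0,\|g\|_\infty]$ and vanishes outside
$\frac53D$. Put
\[
a_k=\E_{12\kappa D_k}(g)+\frac1{w(D)}\int_{12D_k}g^2d\mu,\qquad
\text{so that}\quad\sum_ka_k\le CN_D(g).
\]
We claim that
\begin{equation}\label{ext1}
\mu(D_k)\,o_k^2+\int_{D_k}(h_\varepsilon-g)^2d\mu\le Cw(D_k)\,a_k .
\end{equation}
Since $|h_\varepsilon-c_k|\le o_k$ on $D_k$, we may replace $h_\varepsilon$ by
$c_k$ here. If $d(x_k,x_0)<5s/4$, then $c_i=g_{D_i}$ for all $i\sim k$, and
\eqref{ext1} follows from $\PI$ on $12D_k$. Otherwise $s_k\ge\eta s/4$, so that
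$w(D_k)\asymp w(D)$. Then \eqref{ext1} follows from the bound
$c_i^2\le C\fint_{12D_k}g^2d\mu$ for $i\sim k$.

Summing \eqref{ext1}, we obtain
\begin{equation}\label{ext2}
\|h_\varepsilon\|_2^2\le Cw(D)N_D(g),\qquad
\int_D(h_\varepsilon-g)^2d\mu\le C(\varepsilon/s)^{\beta_1}w(D)N_D(g).
\end{equation}
For the second bound we used that $s_k\le2\varepsilon$ when $D_k$ meets $D$.

\emph{Step 2: the energy.} We split $\E(h_\varepsilon)$ into three parts. The
first consists of the local part and the pairs lying in some
$2D_k\times2D_k$. By Lemma \ref{glue}, \eqref{cut0} and \eqref{ext1}, it is at
most
\[
\sum_k\E_{2D_k}(h_\varepsilon)\le
C\Lambda\sum_k o_k^2\,\frac{\mu(D_k)}{w(D_k)}\le C\Lambda N_D(g).
\]
The second consists of the remaining pairs $(x,y)\in2D\times2D$. For these,
$x\in D_k$ implies $d(x,y)\ge s_k$. Writing
$h_\varepsilon=g+(h_\varepsilon-g)$ and using the symmetry of $J$, we bound
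this part by
\[
3\E_{2D}(g)+6\sum_k\int_{D_k}(h_\varepsilon-g)^2(x)\,J(x,B(x,s_k)^c)\,\mu(dx).
\]
By $\TJ$ and \eqref{ext1}, this is at most $CQ\Lambda N_D(g)$. The third part
consists of pairs with a point outside $2D$. It is at most
\[
2\int_{\frac53D}h_\varepsilon^2(x)\,J(x,B(x,s/3)^c)\,\mu(dx)
\le CQ\Lambda N_D(g),
\]
by $\TJ$ and \eqref{ext2}.

Thus $\E(h_\varepsilon)\le CQ\Lambda N_D(g)$ uniformly in $\varepsilon$. By
\eqref{ext2}, a weak limit in $\F$ along a sequence $\varepsilon\to0$ exists and
has the required properties.
\end{proof}

Dividing the extension by the weight gives a cutoff function.

\begin{lemma}\label{one}
For $D$ and $g$ as in Lemma \ref{ext}, there is $\phi\in\F$ with
$1_D\le\phi\le1_{2D}$ and $\E^g(\phi)\le CQ\Lambda N_D(g)$.
\end{lemma}

\begin{proof}
If $g=0$ on $3D$, then $\E^g(\phi)=0$ for any such $\phi$. Otherwise, adding
$\|g\|_{2,3D}$ to $g$ does not decrease $\E^g$ and multiplies $N_D(g)$ by at
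most $4$. So we may assume that $\inf g>0$.

Take $h$ from Lemma \ref{ext}, and put $\zeta=h/g$ and $\phi=1\wedge\zeta$. We
have $d\Gamma(\phi)=1_{\{\zeta<1\}}d\Gamma(\zeta)$ and
$g^2d\Gamma(\zeta)\le2d\Gamma(h)+2\zeta^2d\Gamma(g)$. Hence
\[
g^2d\Gamma(\phi)\le2\,d\Gamma(h)+2\cdot1_{3D}\,d\Gamma(g).
\]
If $\phi(x)>\phi(y)$, then $h(y)=\phi(y)g(y)$ and $h(x)\ge\phi(x)g(x)$.
Therefore
\[
g(x)(\phi(x)-\phi(y))\le h(x)-h(y)+\phi(y)(g(y)-g(x)).
\]
The last term vanishes unless both points lie in $2D$. It follows that
$\E^g(\phi)\le2\E(h)+2\E_{3D}(g)$.
\end{proof}

By gluing at a small scale we can make the coefficient of the energy of $g$
small. A self-improvement of this kind goes back to Andres and Barlow
\cite{AB}. Here and in Section \ref{S4}, $B=B(x_0,R)$ with $R<\overline R$, and
$B_r=B(x_0,r)$.

\begin{proposition}\label{cut}
Let $0<r<r+\ell\le R$, $0<t\le1$ and $0\le g\in\Fb$. There is $\phi\in\F$ with
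$1_{B_r}\le\phi\le1_{B_{r+\ell/2}}$ and
\[
\E^g(\phi)\le CQ\Lambda\Big(t^2\,\E_{B_{r+\ell}}(g)+
\Big(\frac R{t\ell}\Big)^{\beta_2}\frac1{w(B)}\int_{B_{r+\ell}}g^2d\mu\Big).
\]
\end{proposition}

\begin{proof}
Let $s=t\ell/50$, let $\{x_i\}$ be a maximal $s$-separated subset of
$B_{r+\ell/2}$, and let $D_i=B(x_i,s)$. The balls $D_i$ cover $B_{r+\ell/2}$,
and the balls $6D_i\subset B_{r+\ell}$ have bounded overlap. Take $\phi_i$ from
Lemma \ref{one} for the ball $2D_i$. Let $c_i=\xi(d(x_i,x_0))$, where $\xi$
equals $1$ on $[0,r+\ell/8]$, equals $0$ on $[r+\ell/4,\infty)$, and is affine
in between.

Let $\phi$ be the function of Lemma \ref{glue}. As $4s<\ell/8$, we have
$1_{B_r}\le\phi\le1_{B_{r+3\ell/8}}$. Also $o_k\le6s\cdot8/\ell\le t$. If
$\phi(x)\ne0$, then $x$ lies in some $D_k$, and any $y$ either lies in $2D_k$
or has $d(x,y)\ge s$. Hence
\begin{align*}
\E^g(\phi)&\le\sum_k\E^g_{2D_k}(\phi)
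+2\int_{B_{r+\ell/2}}g^2(x)\,J(x,B(x,s)^c)\,\mu(dx)\\
&\le CQ\Lambda\,t^2\sum_iN_{2D_i}(g)
+2Q\Lambda\int_{B_{r+\ell/2}}\frac{g^2(x)}{w(x,s)}\,\mu(dx).
\end{align*}
It remains to use the bounded overlap and the inequality
$w(x,s)\ge c(s/R)^{\beta_2}w(B)$ for $x\in B$.
\end{proof}

\section{Level sets of the logarithm}\label{S4}

In this section we obtain the optimal constant for a small exponent. We work
with the class
\[
\cS(B)=\{u\in\Fb:\ u\ge0\text{ in }M,\ \ \cH_B(u,\psi)\ge0
\text{ for all }0\le\psi\in\F(B)\},
\]
which is stable under the addition of positive constants. Let
\[
\Psi(s)=e^s+e^{-s}-2=4\sinh^2(s/2).
\]
Then $\Psi(s)\ge s^2$, and $\Psi(a+b)\ge e^b\Psi(a)$ for $a,b\ge0$. The second
property will control the jumps that cross many levels. Put
\[
\cD_U(v)=\int_Ud\Gamma(v)+\iint_{U\times U}\Psi(v(x)-v(y))\,J(dx,dy)
\ \ge\ \E_U(v).
\]
In the next three lemmas, $u\in\cS(B)$ and $\inf_Mu>0$. The first is a weighted
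version of the logarithmic estimate of Moser \cite{Mo}; for jump forms, compare
\cite[Lemma 3.7]{GHH}.

\begin{lemma}\label{log}
Let $0\le\phi\in\F(B)\cap L^\infty$, and let $g=\gamma(u)$, where $\gamma\ge0$
is non-increasing, continuous and piecewise $C^1$. With
$P=\{(x,y):u(x)<u(y)\}$, we have
\[
\int\phi^2g^2d\Gamma(\ln u)
+2\iint_P(\phi g)^2(x)\,\Psi\Big(\ln\frac{u(y)}{u(x)}\Big)J(dx,dy)
\le4\E^g(\phi)+\frac{2\|\phi g\|_2^2}{w(B)} .
\]
\end{lemma}

\begin{proof}
We test with $\psi=\phi^2g^2/u\in\F(B)$. Since $\gamma'\le0$, the chain rule
gives
\begin{align*}
\int d\Gamma(u,\psi)&\le-\int\phi^2g^2d\Gamma(\ln u)
+2\int\phi g^2d\Gamma(\ln u,\phi)\\
&\le-\frac12\int\phi^2g^2d\Gamma(\ln u)+2\int g^2d\Gamma(\phi).
\end{align*}
For $(x,y)\in P$ put $s=u(y)/u(x)>1$, $a=\phi(x)g(x)$ and
$b=g(y)|\phi(x)-\phi(y)|$. As $g(y)\le g(x)$, we have $\phi(y)g(y)\le a+b$.
Using $(a+b)^2\le\frac{s+1}2a^2+\frac{s+1}{s-1}b^2$, we get
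\[
(u(x)-u(y))(\psi(x)-\psi(y))\le(s-1)\Big(\frac{(a+b)^2}s-a^2\Big)
\le-\frac12\Psi(\ln s)\,a^2+2b^2 .
\]
Insert both bounds in $0\le\E(u,\psi)+w(B)^{-1}\|\phi g\|_2^2$, and use the
symmetry of $J$.
\end{proof}

Fix $\delta<1/\kappa$, and let $\delta R<r_0<r_*<R/\kappa$ be equally spaced.
Multiplying $u$ by a constant, we arrange that $(\ln u)_{B_{r_*}}=0$. We treat
two cases together:
\begin{equation}\label{cases}
v=-\ln u,\ \ \iota=0;\qquad\text{or}\qquad v=\ln u,\ \ \iota=1 .
\end{equation}
For $k\in\R$ and $0<r\le r_0$ define
\[
m(k,r)=\frac{\mu(B_r\cap\{v>k\})}{\mu(B)},\qquad
e(k,r)=\frac{w(B)}{\Lambda\,\mu(B)}\,\cD_{B_r}\big((v-k)_+\big).
\]
The starting estimates do not involve $Q$.

\begin{lemma}\label{start}
For all $k\ge0$ we have $e(k,r_0)\le C$ and
$m(k,r_0)\le C\exp(-ck/\sqrt\Lambda)$.
\end{lemma}

\begin{proof}
Lemma \ref{log} with $g=1$ shows that $\cD_U(v)\le4\cH_B(\phi)$ if $\phi=1$ on
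$U$. By \eqref{cut1} and $\PI$,
\begin{equation}\label{st1}
\cD_{B_{\kappa r_*}}(v)\le C\Lambda\frac{\mu(B)}{w(B)},\qquad
\int_{B_{r_*}}v^2d\mu\le C\Lambda\,\mu(B).
\end{equation}
This gives the first assertion.

Let $s_0=(r_*-r_0)/(4\kappa)$, $x\in B_{r_0}$ and $D_n=B(x,2^{-n}s_0)$. Using
the function \eqref{cut0} for the ball $\kappa D_n$, we find in the same way that
$\|v-v_{D_n}\|_{2,D_n}\le C\sqrt\Lambda$. Also $|v_{D_0}|\le C\sqrt\Lambda$ by
\eqref{st1}. Hence $|v_{D_n}|\le C_3(n+1)\sqrt\Lambda$ for all $n\ge0$. Apply
Lemma \ref{weak} with $a=\sqrt\Lambda$, $U=B_{r_*}$ and
$W=C2^{-n\beta_1}w(B)$. By \eqref{st1},
\[
m\big((C_3(n+1)+1)\sqrt\Lambda,\ r_0\big)\le C2^{-n\beta_1},
\]
and the second assertion follows.
\end{proof}

\begin{lemma}\label{step}
Let $k\in\R$, $L>0$, $0<t\le1$ and $0<r<r+\ell\le r_0$. Write
$e=e(k,r+\ell)$ and $m=m(k,r+\ell)$. Then
\begin{align}
e(k+L,r)&\le C\,\frac{Q\Lambda t^2+\iota}{L^2}\,e
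+CQ\Big(\frac R{t\ell}\Big)^{\beta_2}m,\label{se}\\
m(k+L,r)&\le C\,\frac{\Lambda}{L^2}\,m^{\nu_0}e
\qquad\text{if }m\le c(\ell/R)^{d_2}.\label{sm}
\end{align}
\end{lemma}

\begin{proof}
Let $g=1\wedge((v-k)_+/L)$, and put
\[
X=\cD_{B_r}\big((v-k-L)_+\big),\qquad Y=\cD_{B_{r+\ell}}\big((v-k)_+\big).
\]
Then
\begin{equation}\label{gb}
\E_{B_{r+\ell}}(g)\le L^{-2}Y,\qquad \int_{B_{r+\ell}}g^2d\mu\le m\mu(B).
\end{equation}
Take $\phi$ from Proposition \ref{cut}. On $B_r\cap\{v>k+L\}$ we have
$\phi g=1$. Note that the jump part of $X$ is twice the integral over
$P\cap(B_r\times B_r)$.

\emph{Case $\iota=0$.} Here $g$ is a non-increasing function of $u$. A pair
$(x,y)\in P$ that contributes to $X$ has $v(x)>k+L$, so that $(\phi g)(x)=1$.
By Lemma \ref{log},
\[
X\le4\E^g(\phi)+2m\mu(B)/w(B).
\]
Proposition \ref{cut} and \eqref{gb} now give \eqref{se}.

\emph{Case $\iota=1$.} A pair $(x,y)\in P$ that contributes to $X$ has
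$v(y)>k+L$. If $v(x)\ge k+L/2$, then $(\phi g)(x)\ge1/2$. If $v(x)<k+L/2$, then
\[
\Psi\big(v(y)-k-L\big)\le\exp(-L/2)\,\Psi\big((v(y)-k)_+-(v(x)-k)_+\big).
\]
Apply Lemma \ref{log} with $\gamma=1$ and with $\phi g$ in place of $\phi$. As
$\exp(-L/2)\le8L^{-2}$, we obtain
\[
X\le16\,\cH_B(\phi g)+8L^{-2}Y .
\]
Next,
\[
|(\phi g)(x)-(\phi g)(y)|\le(g(x)\wedge g(y))|\phi(x)-\phi(y)|+|g(x)-g(y)|.
\]
We use this for pairs in $B_{r+\ell}\times B_{r+\ell}$, condition $\TJ$ for the
other pairs, and the Leibniz rule for the local part. The result is
\[
\cH_B(\phi g)\le2\E^g(\phi)+2\E_{B_{r+\ell}}(g)
+CQ\Lambda\Big(\frac R\ell\Big)^{\beta_2}\frac{m\mu(B)}{w(B)} .
\]
Again \eqref{se} follows from Proposition \ref{cut} and \eqref{gb}.

To prove \eqref{sm}, we may assume that $m>0$. Let
$s=2(2C_\mu m)^{1/d_2}R$. If $c$ is small, then $\kappa s\le\ell$. By
\eqref{vd}, $V(x,s)\ge2m\mu(B)$ for $x\in B_r$, so that $g_{B(x,s)}\le1/2$. On
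the other hand, $g=1$ on $\{v>k+L\}$, and $w(x,s)\le Cm^{\nu_0}w(B)$. Thus
\eqref{sm} follows from Lemma \ref{weak} with $U=B_{r+\ell}$ and from \eqref{gb}.
\end{proof}

\begin{proposition}\label{small}
There is $p_0\in(0,1)$, depending only on $\delta$ and the structural
constants, such that
\[
\|u\|_{p_0,\delta B}\le(2Q)^{C\sqrt\Lambda}\einf_{\delta B}u
\qquad\text{for all }u\in\cS(B).
\]
\end{proposition}

\begin{proof}
By adding a small constant to $u$ and letting it tend to zero at the end, we may
assume that $\inf_M u>0$. Normalize $u$ as above, and let $v,\iota$ be as in
\eqref{cases}. With $K\ge1$ and $k_0\ge0$ to be chosen, set
\begin{gather*}
r_j=\delta R+2^{-j}(r_0-\delta R),\qquad t_j=2^{-j}Q^{-1/2},\\
L_j=K\big(2^{-j}\sqrt\Lambda+\iota\big),\qquad k_{j+1}=k_j+L_j .
\end{gather*}
Write $e_j=e(k_j,r_j)$, $m_j=m(k_j,r_j)$, $b=4^{\beta_2}$ and
$Q_1=Q^{1+\beta_2/2}$. We have $Q\Lambda t_j^2+\iota\le K^{-2}L_j^2$ and
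$\Lambda\le4^jL_j^2$. By Lemmas \ref{start} and \ref{step} there is $C_4\ge1$,
independent of $K$, $k_0$, $\Lambda$ and $Q$, such that $e_0\le C_4$ and
\begin{align}
e_{j+1}&\le C_4\big(K^{-2}e_j+Q_1b^jm_j\big),\label{ie}\\
m_{j+1}&\le C_44^jm_j^{\nu_0}e_j\qquad\text{if }m_j\le C_4^{-1}2^{-jd_2}.
\label{im}
\end{align}

Choose $A\ge2\vee2^{d_2}$ with $A^{\nu_0}\ge8b$, and put
\[
K=(2AC_4)^{1/2},\qquad\varepsilon=(2AC_4Q_1)^{-1}.
\]
Let $j_0$ be the least integer with $2^{j_0}\ge C_4^2Ab/\varepsilon$. Then
$\varepsilon(Ab)^{-j_0}\ge(2Q)^{-C}$. By Lemma \ref{start} we can therefore take
\[
k_0=C\sqrt\Lambda\,\ln(2Q)\qquad\text{so that}\qquad
m_0\le\varepsilon(Ab)^{-j_0}.
\]
We prove by induction that
\begin{equation}\label{ind}
e_j\le C_4A^{-j},\qquad m_j\le\varepsilon(Ab)^{-j}\qquad(j\ge0).
\end{equation}
This holds for $j=0$. If it holds for $j$, then \eqref{ie} gives
\[
e_{j+1}\le\tfrac12C_4A^{-j-1}+\tfrac12A^{-j-1}\le C_4A^{-j-1}.
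\]
If $j<j_0$, then $m_{j+1}\le m_0\le\varepsilon(Ab)^{-j-1}$. If $j\ge j_0$, we
use \eqref{im}, whose hypothesis follows from \eqref{ind}:
\[
m_{j+1}\le C_4^2\,4^jA^{-\nu_0j}A^{-j}\le C_4^2\,2^{-j}(Ab)^{-j}
\le\varepsilon(Ab)^{-j-1}.
\]
This proves \eqref{ind}.

Let $k_*=k_0+2K\sqrt\Lambda$, so that $k_j\le k_*+\iota Kj$. For $\iota=0$,
letting $j\to\infty$ in \eqref{ind} gives $\einf_{\delta B}u\ge\exp(-k_*)$. For
$\iota=1$, it gives
\[
\mu\big(\delta B\cap\{\ln u>k_*+Kj\}\big)\le2^{-j}\mu(B)\qquad(j\ge0).
\]
Hence $\|u\|_{p_0,\delta B}\le C\exp(k_*)$ with $p_0=(\ln2)/(2K)$. Since
$C\exp(2k_*)\le(2Q)^{C\sqrt\Lambda}$, the assertion follows.
\end{proof}

\section{Proof of the sharp weak Harnack inequality}\label{S5}

In this section we prove Theorem \ref{T1} and the positive part of
Theorem \ref{T2}. The link between Sections \ref{S2} and \ref{S4} is an energy
bound for truncations that is linear in the height. Such bounds are a classical
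route to weak-type estimates; for non-local equations on $\R^n$ see \cite{LT}.

\begin{proposition}\label{mass}
Let $B$ have radius less than $\overline R$, let $\delta<1/\kappa$, and let
$u\in\cS(B)$. There is $0\le z\in\F(B)$ such that $z=u$ on $\delta B$ and
\[
\cH_B(z\wedge a)\le a\,H\,\frac{\mu(B)}{w(B)}\,\einf_{\delta B}u
\qquad\text{for all }a>0 .
\]
\end{proposition}

\begin{proof}
Take $\phi$ from \eqref{cut1} with $\lambda=\delta$.

\emph{Step 1: the obstacle problem.} The set
$\mathcal K=\{\zeta\in\F(B):\zeta\ge u\text{ a.e.\ on }\delta B\}$ is closed
and convex, and it contains $u\phi$. Let $z$ be the unique minimizer of $\cH_B$
on $\mathcal K$. By truncation, $0\le z\le\|u\|_\infty$. Moreover,
$\cH_B(z,\zeta-z)\ge0$ for all $\zeta\in\mathcal K$. In particular,
\begin{equation}\label{vi}
\cH_B(z,\psi)\ge0\quad\text{if }\psi\in\F(B)\text{ and }\psi\ge0
\text{ on }\delta B .
\end{equation}
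For $\psi=(z-u)_+\in\F(B)$ we have $z-\psi\in\mathcal K$. Thus
$\cH_B(z,\psi)\le0\le\cH_B(u,\psi)$, and
$\cH_B(\psi)\le\cH_B(z-u,\psi)\le0$. So $z\le u$, and $z=u$ on $\delta B$.

Let $N=\cH_B(z,\phi)$. Applying \eqref{vi} to $a\phi-z\wedge a$, we get
\begin{equation}\label{lin}
\cH_B(z\wedge a)\le\cH_B(z,z\wedge a)\le aN .
\end{equation}
It remains to show that $X:=Nw(B)/\mu(B)$ is at most $H\einf_{\delta B}u$.

\emph{Step 2: a bound by the mean value.} Let $h=G_B1_{\delta B}$. Then
$h\in\cS(B)$ and $h\le w(B)$. Since
\[
\mu(\delta B)^2=\cH_B(h,\phi)^2\le\cH_B(h)\,\cH_B(\phi)
\le C\Lambda\frac{\mu(B)}{w(B)}\int_{\delta B}h\,d\mu ,
\]
the mean of $h/w(B)$ over $\delta B$ is at least $c/\Lambda$. The same is then
true of $(h/w(B))^{p_0}$. Proposition \ref{small} gives
$\einf_{\delta B}h\ge w(B)/H$. By \eqref{vi} applied to
$h-(\einf_{\delta B}h)\phi$,
\[
N\einf_{\delta B}h\le\cH_B(z,h)=\int_{\delta B}z\,d\mu .
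\]
Hence $X\le H\|z\|_{1,\delta B}$.

\emph{Step 3: interpolation.} Fix a structural $p_1\in(1,\infty)$ with
$1-1/p_1<\nu_0$. By \eqref{lin} and Lemmas \ref{iso} and \ref{size},
$\|z\|_{p_1,\delta B}\le CX$. Define $\theta\in(0,1)$ by
$1=\theta/p_0+(1-\theta)/p_1$. H\"older's inequality and
Proposition \ref{small} yield
\[
X\le H\,\|u\|_{p_0,\delta B}^{\theta}\,\|z\|_{p_1,\delta B}^{1-\theta}
\le H\big(\einf_{\delta B}u\big)^\theta X^{1-\theta}.
\]
Since $X<\infty$ and $\theta$ does not depend on $\Lambda$ or $Q$, we conclude
that $X\le H\einf_{\delta B}u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that the integral in \eqref{main} is finite. Let
$\lambda=(1+\kappa\delta)/2<1$ and $B'=\lambda B$. Then $\delta B=\delta'B'$
with $\delta'=\delta/\lambda<1/\kappa$. By $\TJ$, the function
$\tau(x)=\int u_-(y)J(x,dy)$ is bounded on $B'$. Hence $F1_{B'}\in L^2(B)$. Set
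\[
U=u_++2G_B(F1_{B'}).
\]
By Lemma \ref{pot}, $U\in\Fb$ and
\begin{equation}\label{U}
\einf_{\delta B}U\le\einf_{\delta B}u+Cw(B)\int_0^1\Phi_B(s)F^*(s)\,ds .
\end{equation}

Let $0\le\psi\in\F(B')$. As $u_-=0$ in $B$, the local part of $\E(u_-,\psi)$
vanishes, and $\E(u_-,\psi)=-2(\tau,\psi)$. Therefore
$\E(u_+,\psi)\ge(f-2\tau,\psi)\ge-2(F,\psi)$. Since $w(B')\le w(B)$,
\[
\cH_{B'}(U,\psi)\ge\cH_B(U,\psi)\ge\E(u_+,\psi)+2(F,\psi)\ge0 .
\]
Thus $U\in\cS(B')$. Apply Proposition \ref{mass} to $U$, $B'$ and $\delta'$. We
obtain $0\le z\in\F$ with $z=U\ge u$ on $\delta B$ and
\[
\cH_B(z\wedge a)\le\cH_{B'}(z\wedge a)\le
aH\,\frac{\mu(B)}{w(B)}\einf_{\delta B}U .
\]
Lemma \ref{iso} gives
$(u1_{\delta B})^*(t)\le z^*(t)\le H\Phi_B(t)\einf_{\delta B}U$. Together with
\eqref{U}, this is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: sufficiency]
Let $(\mathrm S_\nu)$ hold with $\nu>\max\{1-1/p,1/q\}$, and let $q'$ be the
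exponent conjugate to $q$. By Lemma \ref{size}, $\Phi_B$ is uniformly bounded in
$L^p(0,1)$ and in $L^{q'}(0,1)$. Take the $L^p(0,1)$ quasi-norm in \eqref{main},
and apply H\"older's inequality to the integral on the right.
\end{proof}

\section{The exact range of exponents}\label{S6}

In this section we bound Green potentials from below, and use them to prove
Theorem \ref{T3}(i) and the necessity in Theorem \ref{T2}. From now on,
constants may also depend on $\Lambda$, $Q$ and $C_0$.

We first record a sufficient condition for \eqref{gap}. Let $B\subset D$ be
balls with $\mu(B)\le\mu(D)/2$, where $D$ has radius less than
$\overline R/\kappa$. For $\psi\in\F(B)$ we have
$\mu(D)\psi_D^2\le\frac12\|\psi\|_2^2$, so that $\PI$ gives
\begin{equation}\label{gap2}
\|\psi\|_2^2\le2w(D)\,\E(\psi).
\end{equation}

\begin{proposition}\label{green}
Let $B$ have radius $R<\overline R$ and satisfy \eqref{gap}. For
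$x\in\frac12B$ put $D_k=B(x,2^{-k}R)$ and $\rho_k=w(D_k)/\mu(D_k)$. Let $k_1$ be
the least integer with $2^{k_1}\ge4\kappa$. For $n\ge k_1$, the function
\[
u_n=G_B^0\big(1_{D_n}/\mu(D_n)\big)
\]
is bounded, non-negative and superharmonic in $B$. It satisfies
\[
\int u_n\,d\mu\le Cw(B),\qquad
\einf_{D_j}u_n\ge c\sum_{k=0}^j\rho_k\quad(k_1\le j\le n).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{pot} and \ref{size}, $G_B^01\le Cw(B)$. Hence $u_n$ is bounded,
and $\int u_n\,d\mu=(G^0_B1)_{D_n}\le Cw(B)$.

For $k\ge2$ take $\phi_k\in\F(B)$ with $1_{D_k}\le\phi_k\le1_{\frac32D_k}$ and
$\E(\phi_k)\le C/\rho_k$. If $l\ge k+2$, then $\phi_k=1$ near the support of
$\phi_l$. By locality and $\TJ$,
\[
\E(\phi_k,\phi_l)=2\iint\phi_l(x)(1-\phi_k(y))\,J(dx,dy)\le
C\,\frac{\mu(D_l)}{w(D_k)} .
\]
Thus $\rho_k\rho_l\,\E(\phi_k,\phi_l)\le C2^{-(l-k)\beta_1}\rho_k$. For
$l\in\{k,k+1\}$ the same bound follows from the Cauchy--Schwarz inequality. Put
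$S_j=\sum_{k=2}^j\rho_k$ and $\psi=S_j^{-1}\sum_{k=2}^j\rho_k\phi_k$. Then
$\psi=1$ on $D_j$ and $\E(\psi)\le C/S_j$. As $\E(u_j,\psi)=1$, we obtain
\[
(u_j)_{D_j}=\E(u_j)\ge\frac1{\E(\psi)}\ge cS_j\ge c\sum_{k=0}^j\rho_k .
\]
Now apply \eqref{wEH} with $p=1$ and $\delta=1/(2\kappa)$ on the ball
$2\kappa D_j\subset B$, first to $u_n$ and then to $u_j$. By the symmetry of
$G_B^0$,
\[
\einf_{D_j}u_n\ge c\,(u_n)_{D_j}=c\,(u_j)_{D_n}\ge c\einf_{D_j}u_j
\ge c\,(u_j)_{D_j}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Fix $k_2\ge k_1$ with $2^{-k_2}\le\delta/2$, so that $D_{k_2}\subset\delta B$.
If $\mu(D_{k_2})\le t\mu(B)$, then $\Phi_B(x,t)\le C$ and we take $u=1$.
Otherwise choose $n\ge k_2$ such that $\mu(D_n)>t\mu(B)$ and
$\sum_{k\le n}\rho_k$ is at least half of the sum in \eqref{Phi}. By
Proposition \ref{green},
\[
(u_n1_{\delta B})^*(t)\ge\einf_{D_n}u_n\ge c\,\Phi_B(x,t)\frac{w(B)}{\mu(B)},
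\qquad \einf_{\delta B}u_n\le C\frac{w(B)}{\mu(B)} .
\]
A multiple of $u_n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: necessity]
Suppose that $\nu_*\le\theta\le1$, and put $p=1/(1-\theta)\in(1,\infty]$ and
$q=1/\theta$. It is enough to show that \eqref{wEH} fails for this $p$ even when
$F=0$, and that it fails for this $q$ with any exponent on the left. Fix
$\delta,\sigma\in(0,1]$. The constants below may depend on them and on the
exponents, but not on the integer $n$ in Steps 2--4.

\emph{Step 1: choice of a ball.} Let $b(x,r)=w(x,r)/V(x,r)^\theta$. We claim
that for every $n\ge1$ there are $x\in M$ and $r<\overline R$ with
\begin{equation}\label{flat}
b(x,2^{-k}r)\ge\tfrac12\,b(x,r)\qquad\text{for }0\le k\le n .
\end{equation}
Suppose that this fails for some $n$. Then, from any $(x,r)$, we can halve $b$
by halving the radius at most $n$ times. Iterating, and using \eqref{vd} and
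\eqref{w}, we find for all $s\le r<\overline R$ that
\[
\frac{b(x,s)}{b(x,r)}\le C_n\Big(\frac sr\Big)^{1/n}
\le C_n'\Big(\frac{V(x,s)}{V(x,r)}\Big)^{1/(nd_2)} .
\]
This is $(\mathrm S_\nu)$ with $\nu=\theta+1/(nd_2)>\nu_*$, a contradiction.

\emph{Step 2: a large potential.} Let $n$ be large and let $x,r$ satisfy
\eqref{flat}. Write $D_k=B(x,2^{-k}r)$, and let $V_k,w_k,b_k$ be the
corresponding values of $V,w,b$. By \eqref{flat},
\begin{equation}\label{rvd}
V_k/V_0\le(V_k/V_0)^\theta\le2w_k/w_0\le C2^{-k\beta_1}\qquad(k\le n).
\end{equation}
So there is $k_0$, independent of $n$, with $2^{-k_0}\le\sigma/\kappa$ and
$V_{k_0}\le V(x,r/\kappa)/2$. By \eqref{gap2}, the ball $B=D_{k_0}$ satisfies
\eqref{gap} with a constant independent of $n$. Fix $k_2\ge k_0+k_1$ with
$2^{k_0-k_2}\le\delta$, and let $u=G^0_B(1_{D_n}/V_n)$.

We apply Proposition \ref{green}. If $p=\infty$, it gives
$u\ge c(n-k_0)b_0$ on $D_n$. If $p<\infty$, we use $u\ge cw_j/V_j$ on $D_j$ and
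$(w_j/V_j)^pV_j=b_j^p$. Since $V_{j+1}/V_j\ge1/C_\mu$, we get from \eqref{flat}
and \eqref{rvd}
\[
\int_{D_{k_2}}u^pd\mu\ge c\sum_{j=k_2}^{n-1}
\Big(1-\frac{V_{j+1}}{V_j}\Big)b_j^p
\ge c\,b_0^p\,\ln\frac{V_{k_2}}{V_n}\ge c\,b_0^p\,(n-C).
\]
In both cases,
\begin{equation}\label{big}
\|u\|_{L^p(\delta B)}\ge\lambda_nb_0,\qquad\text{where }\lambda_n\to\infty .
\end{equation}

\emph{Step 3: the exponent $p$.} We have $\einf_{\delta B}u\le Cw_0/V_0$. So
\eqref{wEH} would give $\|u\|_{L^p(\delta B)}\le Cw_0V_0^{1/p-1}=Cb_0$, which
contradicts \eqref{big}.

\emph{Step 4: the exponent $q$.} By \eqref{big} and duality there is a bounded
$h\ge0$, vanishing outside $\delta B$, with $\|h\|_{L^q}=1$ and
$(h,u)\ge\lambda_nb_0/2$. Let $z=G_B^0h$ and $S=\esup_{\delta B}z$. Then
\[
S\ge z_{D_n}=(h,u)\ge\lambda_nb_0/2 .
\]
Since $\E((z-S)_+)\le(h,(z-S)_+)=0$, inequality \eqref{gap} shows that $z\le S$
in $M$. Therefore $U=S-z\in\Fb$ is non-negative in $M$ and
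$(-h)$-superharmonic in $B$, and $\einf_{\delta B}U=0$. Moreover,
\[
\int z\,d\mu=(h,G_B^01)\le Cw_0V_0^{1-\theta}=Cb_0V_0 ,
\]
so that $U\ge S-Cb_0$ on at least half of $\delta B$. Inequality \eqref{wEH} for
$U$, with any exponent on the left, would give
\[
S-Cb_0\le Cw(B)\|h\|_{q,B}\le Cb_0 .
\]
This is false for large $n$.
\end{proof}

\section{Examples}\label{S7}

In this section we prove parts (ii) and (iii) of Theorem \ref{T3}, and give two
complements.

\begin{example}[The constant]
Let $M=\R^3$ with Lebesgue measure, $w(x,r)=r^2$ and $\overline R=\infty$. Fix
$\Lambda,Q\ge1$ and a vector $e$ with $|e|=4$. Let $B=B(0,1)$,
$\zeta(x)=|x|^2+1/Q$ and $W=\Lambda\zeta^{-1}1_B$. On $H^1(\R^3)$ consider
\[
\E(u)=\int|\nabla u|^2dx+\int W(x)\,(u(x+e)-u(x))^2dx .
\]
The local part gives $\PI$ with $\kappa=1$. For any ball $D$ of radius $r$ we
have $\int_DW\le4\pi\Lambda r$, so Lipschitz cutoff functions give $\CAP$ with
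constant $\Lambda_0\Lambda$, where $\Lambda_0\ge16$ is absolute. All jumps have
length $4$ and $W\le Q\Lambda$, so $\TJ$ holds with constant $16Q\Lambda$. The
hypotheses thus hold with the parameters $\Lambda_0\Lambda$ and $Q$.

Let $\gamma=\sqrt\Lambda/10$, and let $u\ge0$ be smooth, supported in $2B$, and
equal to $\zeta^\gamma$ in $B$. For $\psi\in\F(B)$ we have
$\E(u,\psi)=\int(Wu-\Delta u)\psi\,dx$. In $B$,
\[
\Delta u\le(6\gamma+4\gamma^2)\,\zeta^{-1}u\le Wu ,
\]
so $u$ is superharmonic there. Its infimum over $\delta B$ is $Q^{-\gamma}$. On
$\delta B\setminus\frac\delta2B$, Bernoulli's inequality gives
\[
Q^\gamma u\ge(1+\delta^2Q/4)^\gamma\ge(1+Q)^{\gamma\delta^2/4}
\ge(2Q)^{\gamma\delta^2/8}.
\]
After renaming $\Lambda_0\Lambda$ as $\Lambda$, this proves
Theorem \ref{T3}(ii).
\end{example}

\begin{example}[Pure jump forms]
The growth $\exp(c\sqrt\Lambda)$ also occurs without a local part, for every
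order $\beta\in(0,2)$. Let $M=\R$, $\overline R=2$ and
$\varepsilon=\Lambda^{-1/2}$, and let $J(dx,dy)=j(x-y)\,dx\,dy$ with
\[
j(z)=\varepsilon^{\beta-2}|z|^{-1-\beta}1_{\{|z|<\varepsilon\}}
+\Lambda1_{\{4<|z|<5\}} .
\]
Let $I$ be an interval of length $\ell<4$ and $n=\lceil\ell/\varepsilon\rceil$.
Splitting each increment into $n$ equal steps gives
\begin{align*}
\iint_{I\times I}(g(x)-g(y))^2dx\,dy
&\le n^3\iint_{I\times I,\ |x-y|<\ell/n}(g(x)-g(y))^2dx\,dy\\
&\le(n\varepsilon)^{2-\beta}\ell^{1+\beta}\,\E_I(g).
\end{align*}
Since $n\varepsilon\le5$, condition $\PI$ holds with $w=Cr^\beta$ and
$\kappa=1$. Since $j(z)\le C\Lambda|z|^{-1-\beta}$, conditions $\CAP$ and $\TJ$
hold with constant $C\Lambda$ and $Q=1$. Here $C$ depends only on $\beta$.

Let $u\ge0$ be smooth, supported in $(-3,3)$, and equal to
$\exp(cx/\varepsilon)$ on $(-2,2)$. For $|x|<1$ and small $c=c(\beta)$,
\[
\mathrm{p.v.}\!\int(u(x+z)-u(x))\,j(z)\,dz\le(Cc^2\Lambda-2\Lambda)\,u(x)\le0 .
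\]
So $u$ is superharmonic in $B=(-1,1)$, and
$u\ge\exp(c\delta\sqrt\Lambda)\inf_{\delta B}u$ on half of $\delta B$.
\end{example}

\begin{example}[Harmonic functions]
For diffusions, harmonic functions behave much better than superharmonic ones.
With singular jumps this need not be so. On $\R^n$, $n\ge3$, take
$\overline R=1$, $w=r^2$, $|e|=4$ and
\[
\E(u)=\int|\nabla u|^2dx+\int(u(x+e)-u(x))^2dx .
\]
All our hypotheses hold. Let $B$ have radius less than $1$, let
$0\le h\in C_c^\infty(B)$, and let $u_0\in H^1_0(B)$ solve $-\Delta u_0=h$. Put
\[
u(x)=u_0(x)+(h+2u_0)(x-e)\ge0 .
\]
In $B$ we have $u=u_0$ and $-\Delta u+2u-u(\cdot+e)-u(\cdot-e)=0$. Thus every
such Green potential is the restriction to $B$ of a non-negative function that
is harmonic in $B$. Letting $h$ approximate a point mass, we see that the range
$p<n/(n-2)$ and the profile $t^{2/n-1}$ cannot be improved even for harmonic
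functions.
\end{example}

\begin{example}[The ratio of the radii]
Given $\kappa\ge1$, let $\vartheta\in(0,\pi/2]$ satisfy
$\sin\vartheta=1/\kappa$. Let $M\subset\mathbb C$ be the union of the real line
and the ray $T=e^{i\vartheta}[0,\infty)$. Give it the Euclidean distance, the
length measure and the form $\int|u'|^2$, and let $\overline R=\infty$.

A ball $D$ centred at $x$ is either an interval or has radius greater than
$|x|\sin\vartheta$. In the second case $\kappa D$ contains the origin, and so it
is a union of three segments that meet there. Hence $\PI$ holds with this
$\kappa$ and $w=C_\kappa r^2$. The other hypotheses are clear.

Let $B=B(1,1+\varepsilon)$. Put $u(s)=(\varepsilon+s)_+$ on the real line and
$u=\varepsilon$ on $T$, and cut $u$ off outside $2B$. Then $u\ge0$ is harmonic in
$B$. If $\delta\ge1/\kappa$, the ball $\delta B$ meets $T$ in a set of positive
length, so $\einf_{\delta B}u\le\varepsilon$. But $u\ge1$ on $[1,1+\delta)$.
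Letting $\varepsilon\to0$ proves Theorem \ref{T3}(iii).
\end{example}

\section{Appendix}

We list the standard facts used above. Elements of $\F'$ are always taken
quasi-continuous. Under $\TJ$, by the symmetry of $J$, sets of $\mu$-measure
zero can be ignored in either variable of a jump integral.

\begin{enumerate}
\item[(A1)] The space $\Fb$ is an algebra, and it is stable under composition
with Lipschitz functions on $\R$. An inequality between quasi-continuous
functions that holds almost everywhere on an open set holds quasi-everywhere
there. A function in $\Fb$ that vanishes quasi-everywhere outside a ball $B$
belongs to $\F(B)$. See \cite[Theorem 1.4.2, Lemma 2.1.4, Corollary 2.3.1]{FOT}.

\item[(A2)] The measure $\Gamma(u,v)$ is bilinear, satisfies the
Cauchy--Schwarz inequality and charges no set of capacity zero. It vanishes on
any open set where $u$ is constant. It satisfies the chain rule for $C^1$
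functions of finitely many elements of $\Fb$ \cite[Section 3.2]{FOT}. Moreover,
$\Gamma(u)(\{u=a\})=0$ for every $a\in\R$ \cite[Theorem 4.3.8]{CF}, and the
chain rule in one variable extends to continuous, piecewise $C^1$ functions.

\item[(A3)] If $u\in\F'$ and $\gamma_1,\gamma_2$ are continuous, piecewise
affine and non-decreasing, then $\E(\gamma_1(u),\gamma_2(u))\ge0$. This follows
from (A2) and the formula for the jump part. In particular,
$\E(u\wedge a)\le\E(u,u\wedge a)$ and $\E((u-a)_+)\le\E(u,(u-a)_+)$. Also, for
disjoint intervals $(a_k,b_k)$,
\[
\sum_k\E\big((u-a_k)_+\wedge(b_k-a_k)\big)\le\E(u).
\]

\item[(A4)] Any family of balls of bounded radii has a disjoint subfamily whose
five-fold dilates cover its union. Under $\VD$, almost every point is a Lebesgue
point of a locally integrable function \cite[Chapters 1 and 2]{He}. The
Hardy--Littlewood inequality states that
$\fint_B|gh|\,d\mu\le\int_0^1g^*h^*\,dt$ \cite[Chapter 2]{BS}.
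\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} S.~Andres and M.~T.~Barlow, \emph{Energy inequalities for cutoff
functions and some applications}, J. Reine Angew. Math. 699 (2015), 183--215.

\bibitem{AADKM} S.~Armstrong, B.~Avelin, C.~De~Filippis, T.~Kuusi and
G.~Mingione, \emph{Coarse-grained ellipticity and De Giorgi--Nash--Moser
theory}, arXiv:2601.05690.

\bibitem{AAKT} S.~Armstrong, B.~Avelin, T.~Kuusi and A.~Turpeinen, \emph{Coarse
ellipticity and De Giorgi--Nash--Moser theory in the optimal range},
arXiv:2610.11879.

\bibitem{BC} R.~F.~Bass and Z.-Q.~Chen, \emph{Regularity of harmonic functions
for a class of singular stable-like processes}, Math. Z. 266 (2010), 489--503.

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators},
Academic Press, 1988.

\bibitem{BBL} A.~Bj\"orn, J.~Bj\"orn and J.~Lehrb\"ack, \emph{Volume growth,
capacity estimates, $p$-parabolicity and sharp integrability properties of
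$p$-harmonic Green functions}, arXiv:2101.11486.

\bibitem{BG} E.~Bombieri and E.~Giusti, \emph{Harnack's inequality for elliptic
differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

\bibitem{CF} Z.-Q.~Chen and M.~Fukushima, \emph{Symmetric Markov Processes,
Time Change, and Boundary Theory}, Princeton University Press, 2012.

\bibitem{CKW} Z.-Q.~Chen, T.~Kumagai and J.~Wang, \emph{Elliptic Harnack
inequalities for symmetric non-local Dirichlet forms}, arXiv:1703.09385.

\bibitem{DKP} A.~Di~Castro, T.~Kuusi and G.~Palatucci, \emph{Nonlocal Harnack
inequalities}, J. Funct. Anal. 267 (2014), 1807--1836.

\bibitem{DK} B.~Dyda and M.~Kassmann, \emph{Regularity estimates for elliptic
nonlocal operators}, Anal. PDE 13 (2020), 317--370.

\bibitem{EB} S.~Eriksson-Bique, \emph{On the resistance conjecture},
arXiv:2602.05477.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and
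Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GHH} A.~Grigor'yan, E.~Hu and J.~Hu, \emph{Two-sided estimates of heat
kernels of jump type Dirichlet forms}, Adv. Math. 330 (2018), 433--515.

\bibitem{GHL} A.~Grigor'yan, J.~Hu and K.-S.~Lau, \emph{Generalized capacity,
Harnack inequality and heat kernels of Dirichlet forms on metric measure
spaces}, J. Math. Soc. Japan 67 (2015), 1485--1549.

\bibitem{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem.
Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{He} J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces},
Springer, 2001.

\bibitem{HY} J.~Hu and Z.~Yu, \emph{The weak elliptic Harnack inequality
revisited}, arXiv:2208.05580.

\bibitem{Liu} G.~Liu, \emph{Weak parabolic Harnack inequality and H\"older
regularity for non-local Dirichlet forms}, arXiv:2410.23732.

\bibitem{LT} L.~Liu and P.~Tian, \emph{Sharp endpoint weak Harnack inequality
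for nonlocal equations with nearly critical kernels}, arXiv:2611.40284.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{Mo} J.~Moser, \emph{On Harnack's theorem for elliptic differential
equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Mu} M.~Murugan, \emph{A simplified characterization of stable-like
heat kernel estimates}, arXiv:2602.06388.

\bibitem{Tr} N.~S.~Trudinger, \emph{On Harnack type inequalities and their
application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20
(1967), 721--747.

\end{thebibliography}
\end{document}
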